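# The exact complexity of CTL* with forgettable past

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weber proved that satisfiability is 2EXPTIME-complete for every logic that lies below PECTL⁺+N and contains UB⁺ or UB+P+N. Here N is the operator "from now on". We extend this theorem to all of CTL* with past and N. We define a syntactic rank and prove that satisfiability at rank d is (d+1)-EXPTIME-complete for every d ≥ 1.

The case d = 1 already widens Weber's interval at both ends. The upper bound allows arbitrary nesting of future operators, and the lower bounds need neither "next" nor "until". We also show that CTL* with unrestricted past, and with N applied to state formulas, is 3EXPTIME-complete.

## 1. Previous results

Laroussinie and Schnoebelen [4] introduced N and the logic NCTL*, which is CTL* with linear past and N. The best satisfiability results I know are the following.

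- **Weber [1].** Every syntactic fragment of PECTL⁺+N that contains UB⁺ or UB+P+N is 2EXPTIME-complete. In PECTL⁺+N, all temporal operators and N take state formulas as arguments, so this logic does not syntactically contain CTL*. Both lower bounds use X. The one for UB⁺ refines the bound for CTL⁺ by Johannsen and Lange [6].
- **Bozzelli [3].** PCTL*, which is CTL* with linear past but without N, is 2EXPTIME-complete.
- **Weber [2].** Full NCTL* is nonelementary.

Among related logics, linear-time logic with past and N is EXPSPACE-complete [5]. The one-variable hybrid extensions of CTL and CTL⁺ are 2EXPTIME-complete [2] and 3EXPTIME-complete [7], respectively.

I know of no earlier elementary upper bound for a logic combining the syntax of CTL*, history-preserving past operators and N.

## 2. Definitions and new results

### 2.1 The logic

The formulas of NCTL* are

ψ ::= p | ¬ψ | ψ∧ψ | Xψ | ψUψ | Yψ | ψSψ | Eψ | Nψ.

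We abbreviate A = ¬E¬, Fψ = ⊤Uψ, G = ¬F¬, Pψ = ⊤Sψ and H = ¬P¬.

Models are rooted trees without leaves. Each node x carries a set lab(x) of propositions. A *path* is an infinite sequence π = π₀π₁… in which each node is a child of the previous one. Its *origin* π₀ may be any node.

Formulas are evaluated at pairs (π,i). The operators X, U, Y and S have their usual meaning along π, with U and S non-strict and Yψ false at i = 0. Moreover:

- π,i ⊨ Eψ iff ρ,i ⊨ ψ for some path ρ with ρ₀…ρᵢ = π₀…πᵢ.
- π,i ⊨ Nψ iff πᵢπᵢ₊₁…, 0 ⊨ ψ.

A *state formula* is one in which every X and U lies below some E. Its truth at (π,i) depends only on π₀…πᵢ and the tree. It is *satisfiable* if it holds at the root of some tree.

Weber also allows leaves, and satisfaction at any node. This does not affect our results. For the upper bounds, replace φ by EFφ, hang a marked infinite chain below each leaf, describe the marking in CTL, and relativize X and U to unmarked nodes. The lower-bound proof never uses the absence of leaves, and prefixing N makes its formulas independent of the past.

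### 2.2 Rank

Given ψ, descend its syntax tree and stop at every subformula that is a state formula or begins with N. This gives a decomposition

ψ = α(σ₁,…,σ_k, ν₁,…,ν_l).  (1)

Here the σⱼ are state formulas, the νⱼ begin with N and are not state formulas, and α contains neither E nor N. We call α the *skeleton* of ψ.

**Definition.**

- An occurrence Nψ is *active* if ψ is not a state formula.
- An occurrence Eψ is *active* if the skeleton of ψ contains Y or S, and Eψ is not the immediate argument of an N.
- A *chain* is a sequence O₁,…,O_r of operator occurrences, alternating between E and N and starting with either. We require that O₂,…,O_r are active and that each Oᵢ is the nearest occurrence of its kind above Oᵢ₊₁.
- The *rank* of a formula is the greatest length of a chain in it.

For example, AG N AG EF(p ∧ P(q ∧ Gr)) has rank 2. Replacing Gr by AGr lowers the rank to 1.

The formulas of rank at most 1 include:

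- PECTL⁺+N, with the fairness operator written as GF, since no occurrence is active;
- more generally, CTL* extended by Y, S and N on state formulas, for the same reason;
- PCTL*, since it has no N.

Rank 1 puts no bound on the nesting depth of E and N.

### 2.3 Results

Let exp₀(n) = n and exp_{j+1}(n) = 2^{exp_j(n)}. Hardness refers to polynomial-time reductions.

**Theorem 1.** For every fixed d ≥ 1, satisfiability of NCTL* formulas of rank at most d is (d+1)-EXPTIME-complete. It is decidable in time exp_{d+1}(O(|φ|)). Hardness holds even if F and P are the only temporal operators besides N.

Define two small logics:

- **B⁺(F):** φ ::= p | ¬φ | φ∧φ | Eψ, where ψ ::= φ | ¬ψ | ψ∧ψ | Fφ. This is UB⁺ without X.
- **B(EF,P,N):** φ ::= p | ¬φ | φ∧φ | EFφ | Pφ | Nφ. This is UB+P+N without EX and AF.

**Theorem 2.** Satisfiability is 2EXPTIME-complete for every syntactic fragment of rank at most 1 that contains B⁺(F) or B(EF,P,N).

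This contains the main theorem of [1] and strengthens its upper bound and both of its lower bounds.

**Theorem 3.** The extensions of CTL* by past operators and N have the following complexities. The bold entries are new.

| | no N | N on state formulas | N unrestricted |
|---|---|---|---|
| Y, S on state formulas | 2EXPTIME-complete [3] | **2EXPTIME-complete** | **3EXPTIME-complete** |
| Y, S unrestricted | 2EXPTIME-complete [3] | **3EXPTIME-complete** | nonelementary [2] |

Thus nonelementary complexity requires that both N and the past operators apply to path formulas. If N is added to PCTL* as an operator on state formulas, which is how [1] adds it to PECTL⁺, the cost is exactly one exponential.

## 3. The upper bound

A state formula will be evaluated by a deterministic automaton that reads the history. An active N-formula will be evaluated by a Büchi automaton that reads the whole path. Operators of the same kind combine by products, so exponentials pile up only along chains.

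Handling N by alternation follows [5]. The deterministic history automata are in the spirit of the satellites of [8]. The final game is a form of the standard tree-automaton emptiness test [10].

We use the following known facts. NBA means nondeterministic Büchi word automaton, with one initial state.

- **(F1)** A linear-time formula of length n over X, U, Y, S has an equivalent NBA with 2^{O(n)} states [11].
- **(F2)** An alternating Büchi word automaton with m states has an equivalent NBA with at most 4^m states [12]. The intersection of k NBAs needs at most k times the product of their numbers of states.
- **(F3)** An NBA with m states has an equivalent deterministic parity automaton with 2^{O(m log m)} states and O(m) priorities [13].
- **(F4)** A parity game with v positions and k priorities can be solved in time v^{O(k)} [14].

The constructions in (F1)–(F3) take time polynomial in the alphabet size and the stated bounds. We write |B| for the number of states of B.

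### 3.1 Renaming

Let φ have rank at most d. Call a subformula occurrence Eψ *outer* if no N lies above it. Introduce a fresh proposition p_σ for each outer occurrence σ.

Obtain σ′ from σ by replacing its maximal proper outer subformulas by their propositions. Obtain φ′ from φ by replacing its maximal outer subformulas in the same way. Put

χ = (¬Y⊤ → φ′) ∧ ⋀_σ (p_σ ↔ σ′).

Outer subformulas are only ever evaluated with the root as origin. Hence φ is satisfiable iff there is a tree in which χ holds at every position of every path from the root.

We have n := |χ| = O(|φ|). Replacing state formulas by propositions does not change which of the remaining occurrences are active, so χ has rank at most d. In addition:

(†) In χ, every E that lies below another E also lies below some N.

From now on, subformulas are occurrences in χ.

### 3.2 Heights and levels

The *height* of an occurrence of E or N is the greatest length of a chain starting there. It lies between 1 and d. Define the *level* λ as follows, with max ∅ = 0.

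- For a state formula σ, λ(σ) is the greatest height of an active E in σ that is not below an N of σ.
- For an active N-formula ν, λ(ν) is the greatest height of an active N in ν that is not below an E of ν.

Let θ be Eψ or an active Nψ. Let r be its height, and decompose ψ as in (1). Then:

- **(a)** If θ = Eψ, then λ(νⱼ) ≤ r−1 and λ(σⱼ) ≤ λ(θ).
- **(b)** If θ = Nψ, then λ(σⱼ) ≤ r−1 and λ(νⱼ) ≤ λ(θ).
- **(c)** If θ is active, then r ≤ λ(θ).
- **(d)** If θ = Eψ, then λ(σⱼ) ≤ d−1.

The bounds r−1 hold because θ can be prefixed to the chains concerned. For (d), an active E inside σⱼ has an N above it by (†), and the nearest such N can be prefixed to any chain starting at that E. The other claims are immediate.

Fix a sufficiently large absolute constant κ, and set

g₀ = 1, g_{r+1} = 2^{κ n g_r}.

For fixed d we have g_d = exp_d(O(n)).

### 3.3 Monitors and testers

The construction will *register* certain NBAs that read node labels. Registering an NBA creates a fresh proposition p_q for each of its states q. A tree is *sound* if, for every node x and every registered state q,

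p_q ∈ lab(x) iff the label sequence of some path with origin x is accepted from q.

Each registered automaton depends only on propositions that existed before it was registered. Therefore every tree over the propositions of χ has a unique sound extension.

Write [ψ]_π ∈ {0,1}^ω for the sequence of truth values of ψ along π.

- A *monitor* for a state formula σ is a deterministic automaton that emits one bit per input letter. On lab(π) it must emit [σ]_π, for every path π of every sound tree.
- A *tester* for an active N-formula ν is an NBA. It must accept (lab(π), b) iff b = [ν]_π, for every such path π and every b ∈ {0,1}^ω.

We shall use an immediate consequence of the semantics:

(‡) If ν begins with N and ρ = πᵢπᵢ₊₁…, then [ν]_ρ is the suffix of [ν]_π that starts at position i.

**Lemma 4.** Every state subformula θ of χ has a monitor, except possibly an E-formula that is the immediate argument of N. Every active N-subformula θ has a tester. In both cases the number of states is at most 2^{|θ| g_{λ(θ)}}. The registered automata have at most 2n·g_d² states in total. Everything can be constructed in time 2^{poly(g_d)}.

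*Proof.* We use induction on θ.

**Simple state formulas.** A proposition needs one state. Boolean connectives are handled by products. For Yσ, add a bit holding the previous value of σ. For σSσ′, add a bit holding the previous value of σSσ′.

Now let θ = Nσ, where σ is a state formula not beginning with E. One state suffices: on each letter, emit what the monitor for σ would emit on that letter from its initial state.

These constructions respect the size bound.

In the remaining cases we decompose ψ as in (1). Let M be the product of the monitors for σ₁,…,σ_k. Write h₀ for its initial state, δ(h,a) for its transitions, and out(h,a) ∈ {0,1}^k for its outputs. Write [σ̄]_π and [ν̄]_π for the tuples of truth sequences.

**Active θ = Nψ, of height r.** For c ∈ {0,1}, build an NBA B_c over letters (a,v), where v ∈ {0,1}^l. It runs M on the letters a. It feeds the outputs of M, together with v, to an NBA for α if c = 1 and for ¬α if c = 0. So for every path ρ of a sound tree, B_c accepts (lab(ρ), [ν̄]_ρ) iff θ has truth value c at (ρ,0).

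Now form an alternating automaton over letters (a,v,b). It stays forever in one accepting state, and at each position i it also launches B_{bᵢ} on the suffix starting there. By (‡), it accepts (lab(π), [ν̄]_π, b) iff b = [θ]_π.

Convert it to an NBA, intersect it with the testers for ν₁,…,ν_l, and project v away. The result is a tester for θ.

By (b) and (F1), |B_c| ≤ 2^{O(n) + n g_{r−1}}. By (F2), (b) and (c), the binary logarithm of the tester's size is at most

2(1 + |B₀| + |B₁|) + log(l+1) + Σⱼ |νⱼ| g_{λ(νⱼ)} ≤ g_r + (|θ|−1) g_{λ(θ)} ≤ |θ| g_{λ(θ)}.

**θ = Eψ or θ = NEψ, where this E has height r.** Build an NBA B over letters (a,s,b), where s ∈ {0,1}^k and b ∈ {0,1}. It guesses v and runs the testers for the νⱼ to verify it. It also runs an NBA for G(b → α) on (s,v,b). For every path π of a sound tree and *arbitrary* sequences s and b:

(2) B accepts (lab(π), s, b) iff α holds in (s, [ν̄]_π) at every position i with bᵢ = 1.

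By (a), |B| ≤ (l+1)·2^{O(n) + n g_{r−1}} ≤ g_r. Let q₀ be the initial state of B.

Register the following NBA D. Its states are triples (h,q,c), where h is a state of M, q is a state of B, and c ∈ {0,1}. On letter a, it moves from (h,q,c) to (δ(h,a), q′, 0) whenever B can move from q to q′ on (a, out(h,a), c). A triple is accepting if q is. By (d), |M| ≤ 2^{n g_{d−1}} ≤ g_d, so |D| ≤ 2g_d².

Fix a path π of a sound tree and a position i. Let hᵢ be the state of M after reading the labels of π₀…πᵢ₋₁. Let Jᵢ be the set of states that B can reach on the letters

(lab(π_t), out(h_t, lab(π_t)), 0), for t < i.

The paths agreeing with π up to i are those consisting of π₀…πᵢ₋₁ followed by a path with origin πᵢ. Apply (2) to these paths, with s the output of M and with b equal to 1 only at i. Splitting the runs of B at position i gives

(3) π,i ⊨ Eψ iff p_{(hᵢ,q,1)} ∈ lab(πᵢ) for some q ∈ Jᵢ.

There are three subcases.

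1. *θ = NEψ.* By (3) with i = 0, a one-state monitor can emit the value of p_{(h₀,q₀,1)}.

2. *θ = Eψ is active.* The monitor maintains (hᵢ, Jᵢ) and evaluates (3). The logarithm of its size is at most Σⱼ |σⱼ| g_{λ(σⱼ)} + g_r. By (a) and (c), this is at most |θ| g_{λ(θ)}.

3. *θ = Eψ and α contains no past operator.* Let ρ agree with π up to i. The truth of α at position i depends only on the suffixes of [σ̄]_ρ and [ν̄]_ρ that start at i. The first suffix is the output of M on the labels of ρᵢρᵢ₊₁…, when M is started in hᵢ. By (‡), the second is the truth sequence of ν̄ on the path ρᵢρᵢ₊₁… itself.

   Applying (2) to this suffix path shows that π,i ⊨ Eψ iff p_{(hᵢ,q₀,1)} ∈ lab(πᵢ). So the monitor needs only the states of M, and the size bound holds.

At most n automata are registered, which gives the bound on registered states. Consequently all alphabets have size 2^{poly(g_d)}. All automata have 2^{poly(g_d)} states, and the time bound follows. ∎

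### 3.4 Finding a sound tree

Let M now be the monitor for χ. By §3.1, φ is satisfiable iff there is a sound tree on which M emits only 1s along every path from the root.

Let Q be the disjoint union of the registered state sets, and put m = |Q|. We may assume m ≥ 1 by registering a dummy automaton.

Consider the following game. In round i, Builder chooses a label aᵢ. For every q with p_q ∈ aᵢ, he also chooses a successor fᵢ(q) of q on the letter aᵢ. Pathfinder then chooses rᵢ ∈ Q. Builder loses if M emits 0 on a₀a₁…, or if one of the following happens:

- **(i)** For some i, p_{rᵢ} ∈ aᵢ but p_{fᵢ(rᵢ)} ∉ aᵢ₊₁.
- **(ii)** For all sufficiently large i, p_{rᵢ} ∈ aᵢ, the state rᵢ is not accepting, and rᵢ₊₁ = fᵢ(rᵢ).
- **(iii)** For some i and q, p_q ∉ aᵢ but aᵢaᵢ₊₁… is accepted from q.

**Lemma 5.** Builder has a winning strategy iff the required sound tree exists.

*Proof.* A winning strategy labels the tree Q* of Pathfinder's histories. On this tree M emits only 1s.

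Suppose p_q holds at a node. Let Pathfinder play q there, and afterwards always play rᵢ₊₁ = fᵢ(rᵢ). Since (i) does not occur, these moves are defined. Since (ii) does not occur, they form an accepting run from q. If p_q does not hold at the node, then no path from the node is accepted from q, since (iii) does not occur. So the tree is sound.

Conversely, take a tree as required. Call a pair (x,q) *good* if p_q ∈ lab(x). Draw an edge from a good pair (x,q) to a good pair (y,q′) if y is a child of x and q′ is a successor of q on lab(x).

By soundness, every good pair starts an infinite walk that visits accepting states infinitely often. Choose one outgoing edge for each good pair. If its state is not accepting, choose an edge that decreases the distance to a pair with an accepting state.

Builder maintains a node x, initially the root. He plays lab(x) and the successor states given by the chosen edges. After Pathfinder's move r, he follows the chosen edge if (x,r) is good, and otherwise moves to any child.

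Then M emits only 1s. Event (i) is excluded because edges end in good pairs. Event (ii) is excluded because a distance cannot decrease forever. Event (iii) is excluded by soundness. ∎

An NBA with O(m) states recognizes the plays satisfying (i), (ii) or (iii). It guesses the event and the round where it begins, and then stores one element of Q. Determinize this NBA by (F3) and take the product with M.

The result is a parity game with 2^{poly(g_d)} positions and O(m) priorities. By (F4), it can be solved in time

2^{poly(g_d)} = exp_{d+1}(O(|φ|)).

This proves the upper bound of Theorem 1.

## 4. The lower bounds

Fix d ≥ 1. We give one reduction in two versions, called the *E-version* and the *N-version*.

The reduction uses Stockmeyer's nested counters [9], the copy states of [6], and the colouring modulo 3 and the formula PHq from [1]. Treating the origin and a second marker as the ends of an interval goes back to [2]. The main new point is Lemma 7, which compares counters at the cost of only one alternation per exponential.

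### 4.1 Machines

By [15], every problem in (d+1)-EXPTIME reduces to the following one. We are given a number n in unary and an alternating one-tape machine, and we ask whether it accepts the blank tape. We may assume:

- The head starts in the leftmost cell and stays within exp_d(n) cells.
- Existential and universal steps alternate, beginning with an existential one.
- Each step has two possible moves, 0 and 1.
- Every computation reaches an accepting or rejecting state, after which its configuration repeats forever.

The machine accepts iff the existential player can avoid the rejecting state forever.

Let Γ be the set of cell contents, each a tape symbol possibly paired with a state. Let # ∉ Γ denote the border. Under move μ, the new content of a cell is a function f_μ of the old contents of that cell and its two neighbours.

### 4.2 Words encoding computations

For 1 ≤ j ≤ d, define a set of tiles. It comes with subsets Left_j, Right_j, Init_j and binary relations Hor_j, Ver_j. Primes refer to the second tile of a pair.

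**For j < d**, a tile is a pair (b_j, k_j), consisting of a bit and a carry bit.

- Left_j requires k_j = 1. Right_j requires nothing.
- Init_j requires b_j = 0.
- Hor_j requires k_j′ = k_j ∧ b_j.
- Ver_j requires b_j′ = b_j ⊕ k_j.

**For j = d**, a tile is (γ₋, γ, γ₊, μ, u). Here γ ∈ Γ does not contain the rejecting state, and γ₋, γ₊ ∈ Γ ∪ {#}. The bit μ is the move that produced the configuration. The bit u says whether the next step is universal.

- Left_d requires γ₋ = #. Right_d requires γ₊ = #.
- Init_d requires u = 0. It also requires that γ is the initial head cell if γ₋ = #, and is blank otherwise.
- Hor_d requires γ₋′ = γ, γ′ = γ₊, μ′ = μ and u′ = u.
- Ver_d requires γ′ = f_{μ′}(γ₋, γ, γ₊) and u′ = 1−u.

A *letter* has the following fields:

- an address a ∈ {0,…,2ⁿ−1};
- for 0 ≤ j ≤ d, a colour c_j ∈ ℤ₃ and bits start_j and init_j;
- for 1 ≤ j ≤ d, a tile t_j.

Define

end₀ = ⊤, end₁ = (a = 2ⁿ−1), end_{j+1} = end_j ∧ b_j ∧ k_j for 1 ≤ j < d.

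For 1 ≤ j ≤ d, every letter must satisfy

start_j → t_j ∈ Left_j, end_j → t_j ∈ Right_j, init_j → t_j ∈ Init_j.

A letter is *initial* if a = 0 and all start_j and init_j are true. The relation Step(ℓ,ℓ′) between letters requires:

- a′ = a+1 mod 2ⁿ;
- for 0 ≤ j ≤ d: c_j′ = c_j + end_j mod 3, start_j′ = end_j, and init_j′ = init_j ∧ ¬end_j;
- for 1 ≤ j ≤ d: if ¬end_{j−1}, then t_j′ = t_j;
- for 1 ≤ j ≤ d: if end_{j−1} ∧ ¬end_j, then (t_j, t_j′) ∈ Hor_j.

We encode letters by polynomially many *letter propositions*. All the conditions above are Boolean formulas of polynomial size. Note that Step always changes the letter.

A *word* is a sequence of letters that begins with an initial letter and follows Step. Cutting it after each letter satisfying end_j divides it into *j-blocks*. The 0-blocks are single positions. Each j-block is a union of (j−1)-blocks, and t_j is constant on each (j−1)-block.

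The *value* of a 0-block is its address. For 1 ≤ j < d, the value of a finite j-block is the number whose binary digits are the bits b_j of its (j−1)-blocks, least significant first.

Put K_j = exp_{j+1}(n). We consider two properties of an infinite word.

- **(W_j)**, for 0 ≤ j < d: All j-blocks are finite. Their values are 0, 1, 2, … modulo K_j. A j-block ends a (j+1)-block iff its value is K_j − 1.
- **(V_j)**, for 1 ≤ j ≤ d: Whenever two (j−1)-blocks of equal value lie in consecutive j-blocks, their tiles t_j are related by Ver_j.

**Lemma 6.** Every infinite word satisfies (W₀). For 1 ≤ j < d, (W_{j−1}) and (V_j) imply (W_j). If (W_{d−1}) and (V_d) hold, the d-blocks spell a computation of the machine that never rejects.

*Proof.* (W₀) is immediate. Under (W_{j−1}), each j-block consists of K_{j−1} subblocks, with values 0,…,K_{j−1}−1 in that order.

Let j < d. By Left_j and Hor_j, the carry of a subblock is the conjunction of the earlier bits of its j-block. By Init_j, the first j-block has value 0. By (V_j), each further value is the previous one plus 1, modulo 2^{K_{j−1}} = K_j. Finally, end_{j+1} holds at the end of a j-block iff all its bits are 1. This proves (W_j).

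Let j = d. By Left_d, Right_d and Hor_d, each d-block lists the three-cell windows of a row of K_{d−1} = exp_d(n) cells, with μ and u constant. The first row is the initial configuration. By (V_d), each further row is the successor of the previous one under its own move μ. ∎

### 4.3 Trees spelling these words

Without X we cannot forbid repeated letters, so we allow them. A further proposition z marks the places where a path stops spelling its word. Put

Cut ψ := E( Fz ∧ ⋀_q (Gq ∨ G¬q) ∧ ψ ),

where q ranges over the letter propositions.

The *stop axioms* are the following, where ξ ranges over the letter propositions and their negations.

- **(Z1)** ¬z.
- **(Z2)** AG( z∧ξ → AG(z∧ξ) ).
- **(Z3)** AG( ¬z → A( F(z∧ξ) → F(¬z∧ξ) ) ).
- **(Z4)** AG Cut ⊤.

By (Z2), all descendants of a z-node are z-nodes with the same letter.

Every z-node also has the same letter as its parent. If the parent is a z-node, this is (Z2). Otherwise apply (Z3) at the parent, to a path through that child.

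Call a path *stopping* if it contains a z-node. By (Z4), every node starts a stopping path on which the letter never changes.

Put

first(q) := PHq, last(q) := F(z∧q).

The first formula reads q at the origin. On a stopping path, the second reads q in the final letter.

Let β(ℓ,ℓ′) be a Boolean formula about two letters. Define ⟨j⟩[β; θ] as follows:

- **E-version:** E( Fz ∧ ⋁_{c∈ℤ₃} G(c_j ≠ c) ∧ β(current, last) ∧ θ ).
- **N-version:** N EF( ⋁_{c∈ℤ₃} H(c_j ≠ c) ∧ β(first, current) ∧ θ ).

The arguments "current", "first" and "last" mean that each proposition q of that letter is replaced by q, first(q) or last(q). We omit θ when it is ⊤.

In both versions, ⟨j⟩[β] holds at a node x iff there is a node y at or below x such that

- some colour c_j is missing on the segment from x to y, and
- β holds of the letters of x and y.

In the E-version this uses (Z2) and (Z4).

The next axioms are:

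- **(A1)** The root carries an initial letter, and every node carries a letter.
- **(A2)** AG ¬⟨0⟩[ ℓ′ ≠ ℓ ∧ ¬Step(ℓ,ℓ′) ].
- **(A3)** AG( ¬z → ⟨0⟩[ℓ′ ≠ ℓ] ).
- **(A4)** AG( ¬z ∧ end_d ∧ u → ⟨0⟩[ℓ′ ≠ ℓ ∧ μ′ = s] ), for s = 0, 1.

Consider a tree satisfying all axioms so far. A single edge always misses one of the three colours. So by (A2), every edge either keeps the letter or follows Step. Deleting repetitions along a path from the root therefore gives a word, and each node has a *position* in that word.

The colour c_j increases by 1 exactly at the boundaries of j-blocks. Hence a segment has constant c_j iff it stays in one j-block. It misses a colour c_j iff it crosses at most one such boundary.

By (A3), every node without z has a descendant at the next position. The first node at which the letter changes does not carry z, because z-nodes have their parent's letter. Every z-node has the same word as its last ancestor without z. Thus the word leading to any node is a prefix of an infinite word spelled by a path from the root. Call these infinite words the *words of the tree*.

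### 4.4 Comparing counters

Take a stopping path and a current node on it. Let o ≤ i ≤ e be the positions of its origin, the current node and its final letter. The following rules hold:

- q, first(q) and last(q) read the letters at positions i, o and e.
- Fψ holds at (o,i,e) iff ψ holds at (o,i′,e) for some i ≤ i′ ≤ e.
- Pψ holds at (o,i,e) iff ψ holds at (o,i′,e) for some o ≤ i′ ≤ i.
- Nψ holds at (o,i,e) iff ψ holds at (i,i,e).
- Cut ψ holds at (o,i,e) iff ψ holds at (o,i,i).

More precisely, for formulas built from these constructs and Boolean connectives, one induction proves both that truth depends only on the word and the triple, and that the rules hold. For F and P, the nodes from the current one onwards cover exactly the positions i,…,e, and those up to it cover exactly o,…,i. For Cut, a path that stops at the current position exists by (Z4), and all such paths give the triple (o,i,i).

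Put

inFirst_j := ⋁_c H(c_j = c), inLast_j := ⋁_c G(c_j = c).

These say that i lies in the same j-block as o, respectively e.

With q ranging over the address bits, define

L₀ := ⋀_q (q ↔ first(q)), R₀ := ⋀_q (q ↔ last(q)).

For 1 ≤ j < d, define

R_j := N G( inFirst_j ∧ start_{j−1} → N F( inLast_j ∧ end_{j−1} ∧ L_{j−1} ∧ (b_j ↔ first(b_j)) ) ),

L_j := Cut H( inLast_j ∧ end_{j−1} → Cut P( inFirst_j ∧ start_{j−1} ∧ R_{j−1} ∧ (b_j ↔ last(b_j)) ) ).

These formulas have polynomial size. Each L_j is a state formula.

**Lemma 7.** Let 0 ≤ j < d. Consider positions o ≤ i ≤ e in a word of the tree that satisfies (W_t) for all t < j.

1. If i is the first position of a j-block and e is the last position of a j-block, then R_j holds at (o,i,e) iff these blocks have equal values.
2. If o is the first position of a j-block and i is the last position of a j-block, then L_j holds at (o,i,e) iff these blocks have equal values.

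*Proof.* We use induction on j. The case j = 0 is immediate.

For part 1, call the two blocks I and I′. The outer N gives the triple (i,i,e). The guarded G then ranges over the first positions i′ of the subblocks of I. The inner N gives (i′,i′,e). The guarded F ranges over the last positions i″ ≥ i′ of subblocks of I′.

At (i′,i″,e), the induction hypothesis shows that L_{j−1} compares the values of these two subblocks. The last conjunct compares their bits b_j.

So R_j says that every subblock of I has a subblock of I′ with the same value and the same bit. The restriction i″ ≥ i′ is harmless. It is automatic if I′ comes after I, and if I′ = I then each subblock is its own match. By (W_{j−1}), both blocks contain every subblock value exactly once, in increasing order. Hence the condition says that I and I′ have equal values.

For part 2, the outer Cut gives (o,i,i). The guarded H ranges over the last positions i′ of the subblocks of the block ending at i. The inner Cut gives (o,i′,i′). The guarded P ranges over the first positions i″ ≤ i′ of subblocks of the block starting at o. At (o,i″,i′), the formula R_{j−1} compares their values, and the last conjunct compares their bits. We conclude as in part 1. ∎

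### 4.5 The reduction

Let Eq_j be R_j in the E-version and L_j in the N-version. For 1 ≤ j ≤ d, add the axiom

**(A5_j)** AG( start_{j−1} → ¬⟨j⟩[ end′_{j−1} ∧ c_j′ ≠ c_j ∧ (t_j,t_j′) ∉ Ver_j ; Eq_{j−1} ] ).

Let Φ be the conjunction of all the axioms. It is computable in polynomial time.

In the N-version with d = 1, neither Cut nor last occurs outside the stop axioms. In that case we omit the stop axioms and replace z by ⊥. The arguments are unchanged, since L₀ directly compares the current address with the address at the origin.

**Lemma 8.** In both versions, Φ is satisfiable iff the machine accepts.

*Proof.* Consider a tree satisfying all axioms other than the (A5_j). Suppose all its words satisfy (W₀),…,(W_{j−1}). We claim that (A5_j) holds iff all its words satisfy (V_j).

Indeed, by §4.3 and Lemma 7, a violation of (A5_j) is a node x and a descendant y such that:

- x is at the first position of a (j−1)-block;
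- y is at the last position of a (j−1)-block in the next j-block;
- these two (j−1)-blocks have equal values, and their tiles are not related by Ver_j.

In the N-version, Lemma 7 applies because L_{j−1} is a state formula, so it can be evaluated on any stopping path through y. The word leading to y extends to a word of the tree. Conversely, all positions in a word of the tree are realized by nodes on one path. This proves the claim.

Suppose Φ has a model. By the claim, Lemma 6 and induction on j, all its words satisfy every (W_j) and (V_j). So each word spells a computation that never rejects.

Consider the configurations whose rows end at nodes without z. They include the initial configuration. By (A3), each has a successor among them. By (A4), before a universal step both successors are among them. Hence the existential player can avoid rejection forever, and the machine accepts.

Conversely, suppose the machine accepts, and fix a winning strategy. Write each computation consistent with it as a word. For j < d, let the r-th j-block, counting from 0, spell r mod K_j with the correct carries. These words satisfy all (W_j) and (V_j).

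Form the tree of their nonempty finite prefixes. If z is used, attach to every node an infinite chain of z-nodes that repeats its letter.

The stop axioms, (A1), (A3) and (A4) hold by construction. Axiom (A2) holds because a segment missing a colour c₀ contains at most one step. The axioms (A5_j) hold by the claim. ∎

### 4.6 The rank of Φ

Read the occurrences of E and N along a branch of a syntax tree, and group them into maximal runs of the same operator. A chain contains at most one occurrence from each run.

By induction, every branch of R_j or L_j has at most j runs. For j ≥ 1, the first run consists of N's in R_j and of E's in L_j.

In the E-version, (A5_j) adds one run of E's above R_{j−1}. The other axioms contain no N. So the rank is at most d.

In the N-version, the leading N of ⟨j⟩ is inactive and is followed immediately by E. Hence a chain starting at the E of the enclosing AG has length 1. For j ≥ 2, the E of EF merges with the first run of L_{j−1}, so there are at most j runs from the leading N downwards. The remaining axioms have no active occurrence. Again the rank is at most d.

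## 5. Proofs of the theorems

**Theorem 1.** The upper bound is §3. The lower bound is Lemma 8 together with §4.6. Besides Boolean connectives, Φ uses only E, N, F and P. ∎

**Theorem 2.** The upper bound is Theorem 1 with d = 1. For d = 1, the E-version of Φ belongs to B⁺(F), and the N-version belongs to B(EF,P,N). So both logics are 2EXPTIME-hard. ∎

**Theorem 3.** If Y and S apply only to state formulas, no E is active. If N applies only to state formulas, no N is active. Either restriction bounds the rank by 2, and both together bound it by 1. Theorem 1 gives the three new upper bounds.

The 2EXPTIME lower bound follows from Theorem 2. For the other two, take d = 2.

- The E-version of Φ uses only the comparisons R₀, R₁ and L₀. So its past operators apply only to state formulas.
- The N-version uses only L₀, L₁ and R₀, none of which contains N. So its N's apply only to state formulas.

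By Lemma 8, both logics are 3EXPTIME-hard. ∎

By the time hierarchy theorem, these separations are unconditional. For no d ≥ 1 is there a polynomial-time satisfiability-preserving translation from rank d+1 to rank d.

## References

1. V. Weber. On the complexity of branching-time logics. CSL 2009. arXiv:0906.2521.
2. V. Weber. Branching-time logics repeatedly referring to states. *J. Logic Lang. Inf.* 18(4):593–624, 2009. See also arXiv:0708.1723.
3. L. Bozzelli. The complexity of CTL* + linear past. FoSSaCS 2008.
4. F. Laroussinie, Ph. Schnoebelen. A hierarchy of temporal logics with past. *Theoret. Comput. Sci.* 148, 1995.
5. F. Laroussinie, N. Markey, Ph. Schnoebelen. Temporal logic with forgettable past. LICS 2002, 383–392.
6. J. Johannsen, M. Lange. CTL⁺ is complete for double exponential time. ICALP 2003.
7. A. Kara, V. Weber, M. Lange, T. Schwentick. On the hybrid extension of CTL and CTL⁺. MFCS 2009. arXiv:0906.2541.
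8. O. Kupferman, M. Y. Vardi. Memoryful branching-time logic. LICS 2006.
9. L. Stockmeyer. *The Complexity of Decision Problems in Automata Theory and Logic.* PhD thesis, MIT, 1974.
10. E. A. Emerson, C. S. Jutla. The complexity of tree automata and logics of programs. *SIAM J. Comput.* 29, 1999.
11. O. Lichtenstein, A. Pnueli, L. Zuck. The glory of the past. Logics of Programs, LNCS 193, 1985.
12. S. Miyano, T. Hayashi. Alternating finite automata on ω-words. *Theoret. Comput. Sci.* 32, 1984.
13. N. Piterman. From nondeterministic Büchi and Streett automata to deterministic parity automata. *Log. Methods Comput. Sci.* 3(3), 2007.
14. W. Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. *Theoret. Comput. Sci.* 200, 1998.
15. A. Chandra, D. Kozen, L. Stockmeyer. Alternation. *J. ACM* 28, 1981.
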